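\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
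\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nbc}{\textsc{nbc}}
\newcommand{\zero}{\hat{0}}
\newcommand{\eps}{\varepsilon}

\title[Localization and the Orlik--Solomon algebra]{Localization in the Orlik--Solomon algebra of a locally geometric poset and cohomology of abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{matroid, locally geometric poset, Orlik--Solomon algebra, Gr\"obner basis, abelian arrangement, Leray spectral sequence}
\subjclass[2020]{Primary 05E16; Secondary 05B35, 13P10, 14N20, 52C35}

\begin{document}

\begin{abstract}
Bibby and Ramsey attached an Orlik--Solomon algebra to every locally geometric poset, found a Gr\"obner basis and a no-broken-circuit basis for it, and used these to compute the cohomology of complex abelian arrangements. We give short proofs of their theorems in full generality. Restricting to one interval of the poset at a time yields both bases with no S-polynomial computation. The same restrictions are the stalks of one morphism of sheaves, which identifies the second page of the Leray spectral sequence. The cohomology ring then follows from a degree count when the Lie group is noncompact, and from one field automorphism acting by scalars when it is compact.
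\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Brieskorn \cite{Bri} and Orlik and Solomon \cite{OS} describes the cohomology ring of a complex hyperplane complement in terms of a geometric lattice. This ring has a basis of \emph{no-broken-circuit} ($\nbc$) monomials \cite{JT}, and they are the standard monomials of a Gr\"obner basis \cite{Yuz01}. For arrangements in a power of an abelian Lie group, intersections may be disconnected and their poset is only \emph{locally geometric}. Bibby and Ramsey \cite{BR} defined an algebra $A(\P)$ for every such poset and extended both basis theorems to it. From these they derived a presentation of the second page of a Leray spectral sequence, and then the cohomology of the arrangement complement. The theorems below are theirs. Our contribution is to simplify the proofs.

The foundation of \cite{BR} is the Gr\"obner basis theorem. It is proved there by lifting to an auxiliary algebra and reducing six types of S-polynomials, with the help of a series of lemmas on joins in matroid preschemes. We avoid all of this. The defining relations visibly reduce every monomial to $\nbc$ monomials, so the only issue is linear independence. That can be tested one interval $\P_{\leq x}$ at a time, and inside an interval one flag at a time. The $\nbc$ basis and the Gr\"obner basis then come out together, over $\Z$ (Theorem~\ref{thm:basis}). The restriction maps we use appear in \cite[\S3.4]{BR}, following \cite{Yuz95}, but only after the basis has been found. Testing against flags is a classical idea \cite{SV,Sze,CF}; we include the argument, so that the $\nbc$ theorem for matroids is not assumed.

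For an abelian arrangement, these restriction maps present the sheaf of local cohomology rings as a quotient of the constant sheaf $A(\P)$. Taking cohomology gives the second Leray page together with its product (Theorem~\ref{thm:Leray}). When the group is noncompact, \cite{BR} appeals to the Betti numbers computed in \cite{LTY} and the ring presentation of \cite{BPP}. We need neither: on the subarrangement that it involves, each relation lies in a degree where no correction term can occur (Theorem~\ref{thm:noncpt}).

When the group is compact, \cite{BR} follows \cite{Tot,Bib} in using mixed Hodge structures on the spectral sequence; related models are found in \cite{Dup,CLW,Zak}. We also argue by weights, but in a case where they can be written down. The statement is topological, so the group may be taken to be a power of one convenient elliptic curve. A single automorphism of $\C$ then acts by a scalar on each term of the spectral sequence (Lemma~\ref{lem:scale}), and linear algebra finishes the proof (Theorem~\ref{thm:cpt}). This uses the comparison theorem for \'etale cohomology, but no Hodge theory or general purity theorem. The use of Galois actions to split cohomology goes back to Deligne \cite{Del}, and Cirici and Horel \cite{CH} apply it to arrangement complements. Our descent to $\Q$ is a linear version of an argument familiar from \cite{Mor}.

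\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:comb} translates the combinatorics of $\P$ into ordinary matroid theory. Section~\ref{sec:OS} constructs the restriction maps and proves the basis theorem. Section~\ref{sec:top} treats abelian arrangements, with the spectral sequence in Section~\ref{sec:Leray}, the noncompact case in Section~\ref{sec:noncpt}, and the compact case in Section~\ref{sec:cpt}. No result of \cite{BR} is used.

\section{Combinatorial foundations}\label{sec:comb}

\subsection{Locally geometric posets}

Let $\P$ be a finite poset with least element $\zero$ and rank function $\rho$. We assume throughout that $\P$ is \textbf{locally geometric}, meaning that every interval $\P_{\leq x}$ is a geometric lattice. Number the atoms $1,\dots,n$, and let $\at(x)$ be the set of atoms below $x$. Then $\P_{\leq x}$ is the lattice of flats of a simple matroid $M_x$ on $\at(x)$. In any poset, $\bigvee T$ denotes the \emph{set} of minimal upper bounds of $T$, and $\alpha\vee\beta=\bigvee\{\alpha,\beta\}$.

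\begin{defn}
Let $S$ be the set of pairs $\alpha=(x,T)$ in which $T$ is a set of atoms and $x\in\bigvee T$, ordered componentwise. Write $\at(\alpha)=T$ and $|\alpha|=|T|$, and for $a\in T$ let $\alpha\setminus a$ be the element below $\alpha$ with atom set $T\setminus a$.

Call $(x,T)$ \textbf{independent} if $\rho(x)=|T|$, and let $\I$ be the set of independent elements. A \textbf{circuit} is a minimal element of $S\setminus\I$. An element is \textbf{unicircular} if exactly one circuit lies below it. A \textbf{broken circuit} has the form $\zeta\setminus\min\at(\zeta)$ for a circuit $\zeta$. An element is $\nbc$ if no broken circuit lies below it.
\end{defn}

\subsection{Passing to an interval}

All that we need to know about $S$ is contained in the order ideals $S_x=\{(y,T)\in S\colon y\leq x\}$.

\begin{lemma}[Local dictionary]\label{lem:local}
Let $x\in\P$.
\begin{enumerate}
\item The map $\alpha\mapsto\at(\alpha)$ is an isomorphism from $S_x$ to the lattice of subsets of $\at(x)$. It matches independent elements, circuits, and $\nbc$ elements with those of $M_x$.
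\item If $\alpha,\beta\in S_x$, then exactly one element of $\alpha\vee\beta$ lies in $S_x$, and its atom set is $\at(\alpha)\cup\at(\beta)$. Otherwise no element of $\alpha\vee\beta$ lies in $S_x$.
\item If $\omega=(x,T)$ is unicircular and $a$ is an atom of its circuit, then $\omega\setminus a=(x,T\setminus a)\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set $T\subseteq\at(x)$ has exactly one minimal upper bound below $x$, namely its join in $\P_{\leq x}$. This join is monotone in $T$, and its rank is the rank of $T$ in $M_x$. This proves (1), apart from the claim about $\nbc$ elements. It also proves (2), because $S_x$ is an order ideal.

In (3), the set $T\setminus a$ contains no circuit of $M_x$, and its closure contains $a$. So it is independent and has the same join as $T$. In particular, a circuit and its broken circuit have the same first coordinate. Hence the broken circuits of $S$ lying in $S_x$ are exactly those of $M_x$, which completes (1).
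\end{proof}

\section{The Orlik--Solomon algebra}\label{sec:OS}

\subsection{The algebra and its restriction maps}

Let $E$ be the free graded-commutative $\Z$-algebra on generators $e_\alpha$ of degree $|\alpha|$, for $\alpha\in\I\setminus\{\zero\}$. Generators of odd degree square to zero, and $e_{\zero}=1$. For disjoint sets of atoms, $\sgn(T,U)$ is the sign of the shuffle that sorts $T$ followed by $U$. We apply $\sgn$ to elements of $S$ through their atom sets.

\begin{defn}[{\cite[\S3.1]{BR}}]\label{def:OS}
The \textbf{Orlik--Solomon algebra} of $\P$ is $A=A(\P)=E/J$, where $J$ is generated by the following elements, with $\alpha,\beta\in\I\setminus\{\zero\}$:
\begin{enumerate}[label=(\roman*)]
\item $e_\alpha e_\beta$, if $\at(\alpha)\cap\at(\beta)\neq\varnothing$;
\item $e_\alpha e_\beta-\sgn(\alpha,\beta)\sum_{\gamma\in(\alpha\vee\beta)\cap\I}e_\gamma$, if $\at(\alpha)\cap\at(\beta)=\varnothing$;
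\item $\sum_{a\in\at(\zeta)}\sgn(a,\omega\setminus a)\,e_{\omega\setminus a}$, if $\omega$ is unicircular with circuit $\zeta$.
\end{enumerate}
\end{defn}

Let $\OS(x)$ be the classical Orlik--Solomon algebra of $M_x$. It is the exterior algebra on $\eps_a$, $a\in\at(x)$, modulo the elements $\partial\eps_C$ for circuits $C$. Here $\eps_T$ is the product taken in increasing order, and $\partial\eps_T=\sum_{a\in T}\sgn(a,T\setminus a)\eps_{T\setminus a}$. Since $\eps_C=\eps_a\,\partial\eps_C$ for $a\in C$, every dependent set $T$ has $\eps_T=0$ in $\OS(x)$.

\begin{lemma}[Restriction]\label{lem:res}
For each $x\in\P$ there is a surjective algebra map $\res_x\colon A\to\OS(x)$ with
\[
\res_x(e_{(y,T)})=\begin{cases}\eps_T&\text{if }y\leq x,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The formula defines a map on $E$, which is onto by Lemma~\ref{lem:local}(1) and clearly kills (i).

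Consider (ii), with $T=\at(\alpha)$ and $U=\at(\beta)$. By Lemma~\ref{lem:local}(2), every term maps to zero unless $\alpha,\beta\in S_x$. In that case the image is $\eps_T\eps_U-\sgn(T,U)\eps_{T\cup U}=0$. Omitting a dependent $\gamma$ makes no difference, since then $\eps_{T\cup U}=0$.

Consider (iii), with $\omega=(y,T)$ and $C=\at(\zeta)$. By Lemma~\ref{lem:local}(3), all of its terms have first coordinate $y$. So either they all map to zero, or $C$ is a circuit of $M_x$ and the image is $\pm(\partial\eps_C)\eps_{T\setminus C}=0$.
\end{proof}

\subsection{Flags}

The following classical fact is the source of all linear independence in this paper.

\begin{lemma}\label{lem:flag}
The monomials $\eps_T$, for $T$ an $\nbc$ set of $M_x$, are linearly independent in $\OS(x)$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_U\eps_U=0$ is a nontrivial relation among $\nbc$ sets of size $k$. Among the sets with nonzero coefficient, choose $T=\{a_1>\dots>a_k\}$ with the largest sum of elements. Let $F_i$ be the closure of $\{a_1,\dots,a_i\}$ for $0\leq i\leq k$, and put $F_{k+1}=\at(x)$. The \emph{level} of an atom is the least $i$ such that it lies in $F_i$.

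Since $T$ is independent, $a_i$ has level $i$. Moreover, it is the least atom of that level. Indeed, if $a\in F_i$ and $a<a_i$, then $\{a,a_1,\dots,a_i\}$ contains a circuit with minimum $a$, and $T$ contains the corresponding broken circuit.

Define a map $\phi$ to the exterior algebra on $t_1,\dots,t_k$ by sending $\eps_a$ to $t_i$ when $a$ has level $i$, with $t_{k+1}=0$. Each atom of a circuit $C$ lies in the closure of the others, so the highest level in $C$ is attained by two atoms $a$ and $a'$. With $R=C\setminus\{a,a'\}$, we have
\[
\pm\partial\eps_C=(\eps_{a'}-\eps_a)\eps_R+\eps_a\eps_{a'}\,\partial\eps_R,
\]
and $\phi$ kills both terms. Thus $\phi$ is defined on $\OS(x)$.

If $|U|=k$ and $\phi(\eps_U)\neq0$, then $U$ has one atom of each level $1,\dots,k$. Its sum is therefore at least that of $T$, with equality only for $U=T$. Applying $\phi$ to the relation leaves $c_T\,t_1\cdots t_k=0$, a contradiction.
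\end{proof}

\subsection{The no-broken-circuit basis and the Gr\"obner basis}

We use the monomial order of \cite[\S3.2]{BR}. List the generators $e_\alpha$ by increasing degree. Within one degree, put $e_\alpha$ before $e_\beta$ if the least atom in the symmetric difference of their atom sets belongs to $\at(\beta)$, and break the remaining ties arbitrarily. Compare monomials first by degree and then lexicographically, a larger exponent on an earlier generator giving the larger monomial.

With this order, the leading monomial of (ii) is $e_\alpha e_\beta$, and that of (iii) is $e_{\omega\setminus\min\at(\zeta)}$. All leading coefficients are $\pm1$.

\begin{theorem}[Both bases; {\cite[Thms.~3.2.5, 3.3.2]{BR}}]\label{thm:basis}
For every locally geometric poset $\P$, the elements $e_\beta$ with $\beta$ $\nbc$ form a $\Z$-basis of $A(\P)$, and the nonzero elements \textup{(i)--(iii)} form a Gr\"obner basis of $J$.
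\end{theorem}

\begin{proof}
Call a monomial \emph{standard} if it is $e_\beta$ with $\beta$ $\nbc$. Every other monomial is divisible by the leading monomial of a defining relation. For a product of two or more generators, use (i) or (ii). If $(x,T)\in\I$ is not $\nbc$, then $T$ contains $C\setminus a$ for a circuit $C$ of $M_x$ with minimum $a$. As $T$ is independent, $a\notin T$ and $C$ is the only circuit in $T\cup a$. So $e_{(x,T)}$ is the leading monomial of (iii) for $\omega=(x,T\cup a)$. By induction on the monomial order, each monomial is congruent modulo $J$ to an integer combination of standard monomials no larger than itself. In particular, the standard monomials span $A$.

Suppose that $\sum c_\beta e_\beta=0$ in $A$, the sum being over $\nbc$ elements. The map $\res_x$ sends the terms with $\beta\in S_x$ to multiples of distinct $\nbc$ monomials of $M_x$, and kills the others. By Lemma~\ref{lem:flag}, $c_\beta=0$ for all $\beta\in S_x$. Since $x$ is arbitrary, the standard monomials form a basis.

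Finally, suppose that a nonzero element of $J$ had a standard leading monomial. Reducing its lower terms would give a nontrivial relation among standard monomials. So its leading monomial is nonstandard, and hence divisible by the leading monomial of a defining relation. This is the Gr\"obner property.
\end{proof}

Let $A_x\subseteq A$ be the span of the generators $e_{(x,T)}$ with first coordinate $x$.

\begin{corollary}[Decomposition]\label{cor:decomp}
We have $A=\bigoplus_{x\in\P}A_x$ with each $A_x$ free, and $A_x\cdot A\subseteq\bigoplus_{y\geq x}A_y$. The map $\res_x$ kills $A_y$ for $y\not\leq x$ and restricts to an isomorphism $\bigoplus_{y\leq x}A_y\cong\OS(x)$.
\end{corollary}

\begin{proof}
The reduction of a single generator uses only (iii), which preserves the first coordinate. So the $\nbc$ elements with first coordinate $x$ give a basis of $A_x$. The statement about products follows from (i) and (ii), and the last statement from Lemmas~\ref{lem:res} and~\ref{lem:flag}.
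\end{proof}

\begin{remark}
Corollary~\ref{cor:decomp} identifies $A_x$ with the top degree of $\OS(x)$. It also shows that a compatible family of elements of $\OS(x)$, for $x$ in an order ideal $\mathcal Q$, is the same as an element of $\bigoplus_{y\in\mathcal Q}A_y$. Thus the algebras $\OS(x)$ form a flasque sheaf with global sections $A(\P)$, as in \cite[Thm.~3.4.2]{BR}.
\end{remark}

\begin{example}
Let $\P$ have atoms $1,2,3$ and two elements $x,y$ of rank two, with $\at(x)=\{1,2,3\}$ and $\at(y)=\{2,3\}$. In degree two, the basis is $e_{(x,12)},e_{(x,13)},e_{(y,23)}$. The map $\res_x$ detects the first two elements and $\res_y$ detects the third. For instance,
$e_2e_3=e_{(x,23)}+e_{(y,23)}=e_{(x,13)}-e_{(x,12)}+e_{(y,23)}$.
\end{example}

\section{Abelian arrangements and their cohomology}\label{sec:top}

\subsection{Arrangements and the topological algebra}

Let $\G$ be a connected complex abelian Lie group of real dimension $d>0$. As a real Lie group, $\G\cong(S^1)^{d-b}\times\R^b$, and $d$ is even. Put $\Lambda=\Z^r$ and $X=\Hom(\Lambda,\G)\cong\G^r$. An \textbf{abelian arrangement} $\A$ consists of distinct subsets $H_i=\chi_i^{-1}(g_i)$ of $X$, for $1\leq i\leq n$, where $\chi_i\in\Lambda$ is primitive and $g_i\in\G$. Let $\M=\M(\A)$ be the complement of their union. Cohomology has integer coefficients unless stated otherwise.

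The connected components of intersections of the $H_i$, including $X$ itself, are the \textbf{layers}. They form a poset $\P$ under reverse inclusion. For $v\in X$, let $x(v)$ be the smallest layer containing $v$, so that the layers through $v$ form $\P_{\leq x(v)}$. Near $v$, the arrangement is the linear arrangement in $(\R^d)^r$ given by those $\chi_i$ with $v\in H_i$. Hence $\P$ is locally geometric, and $M_x$ is the matroid of the vectors $\chi_i$ with $H_i\supseteq x$.

For $U\subseteq\{1,\dots,n\}$, let $\Lambda_U$ be the intersection of $\Lambda$ with the real span of the $\chi_i$, $i\in U$. Put $\Lambda_x=\Lambda_{\at(x)}$. Regrade $A=A(\P)$ so that $e_\alpha$ has degree $|\alpha|(d-1)$; this preserves parity.

\begin{defn}[{\cite[\S4.2]{BR}}]
The bigraded algebra $B(\A)$ is the quotient of $H^*(X)\otimes A$ by the relations
\begin{enumerate}
\item[(iv)] $\chi^*(z)\otimes e_{(x,T)}$, for $(x,T)\in\I$, $\chi\in\Lambda_x$, and $z\in H^1(\G)$.
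\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:B}
Each layer $x$ is a translate of a subgroup isomorphic to $\G^{r-\rho(x)}$. Restriction of cohomology classes to the layers induces an isomorphism $B(\A)\cong\bigoplus_{x\in\P}H^*(x)\otimes A_x$.
\end{lemma}

\begin{proof}
Extend a basis of $\Lambda_x$ to a basis of $\Lambda$. The equations of the $H_i\supseteq x$ involve only the first $\rho(x)$ coordinates, and determine them up to finitely many choices. So $x=\{\mathrm{pt}\}\times\G^{r-\rho(x)}$. Hence $H^*(X)\to H^*(x)$ is onto, and its kernel $K_x$ is generated by the classes $\chi^*(z)$ in (iv). Since $K_x\subseteq K_y$ for $x\leq y$, Corollary~\ref{cor:decomp} shows that $\bigoplus_xK_x\otimes A_x$ is an ideal. It is therefore the ideal generated by (iv).
\end{proof}

\subsection{The Leray spectral sequence}\label{sec:Leray}

Let $f\colon\M\hookrightarrow X$ be the inclusion and let $\HH=\bigoplus_qR^qf_*\Z$. The Leray spectral sequence of $f$ is natural and multiplicative, begins with $E_2=H^*(X;\HH)$, and converges to $H^*(\M)$. We denote its differentials by $\delta_m$ and the Leray filtration by $F$.

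Fix a generator $\theta$ of $H^{d-1}(\R^d\setminus0)$. The local input is the classical theorem on linear arrangements, \cite[Thm.~5.2]{OS} for $d=2$ and \cite[Cor.~5.6]{dLS} in general. For even $d$, it says that $\eps_i\mapsto\chi_i^*\theta$ is an isomorphism from the Orlik--Solomon algebra of the matroid of the $\chi_i$ to the cohomology ring of $(\R^d)^r\setminus\bigcup_i\ker\chi_i$.

\begin{theorem}[The second page; {\cite[Thm.~4.3.1]{BR}}]\label{thm:Leray}
There is an isomorphism of bigraded algebras $B(\A)\cong E_2$.
\end{theorem}

\begin{proof}
For the inclusion $\G\setminus g_i\hookrightarrow\G$, the direct image in degree $d-1$ is a skyscraper sheaf at $g_i$, generated by the translate of $\theta$. Pulling back along $\chi_i$ gives a section $\theta_i$ of $\HH$ supported on $H_i$. By the local theorem, the germs of these sections identify the stalk $\HH_v$ with $\OS(x(v))$.

For $(x,T)\in\I$, the product $\prod_{i\in T}\theta_i$, taken in increasing order, is supported on $\bigcap_{i\in T}H_i$. Let $\theta_{(x,T)}$ be its part supported on the component $x$. The germ of $\theta_\alpha$ at any point $v$ is $\res_{x(v)}(e_\alpha)$. Relations between sections can be checked on germs, so $e_\alpha\mapsto\theta_\alpha$ defines a morphism of sheaves of algebras from the constant sheaf $A$ to $\HH$, with stalks $\res_{x(v)}$.

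By Corollary~\ref{cor:decomp}, this morphism is onto and its kernel at $v$ is $\bigoplus_{x\not\ni v}A_x$. It is thus the direct sum over $x$ of the restrictions of the constant sheaves $A_x$ from $X$ to $x$. On cohomology it induces the algebra map
\[
H^*(X)\otimes A\longrightarrow E_2=\bigoplus_{x\in\P}H^*(x)\otimes A_x
\]
given by restricting classes to layers. Now apply Lemma~\ref{lem:B}.
\end{proof}

From now on we identify $e_\alpha$ with $\theta_\alpha$, and write $e_i=\theta_i$. All the groups in the proof are free, so with coefficients in any commutative ring $R$ it gives $E_2\cong B(\A)\otimes R$.

\begin{remark}[Subarrangements]\label{rmk:sub}
Let $U\subseteq\{1,\dots,n\}$, and let $s$ be the rank of $\Lambda_U$. The projection from $X$ to $X_U=\Hom(\Lambda_U,\G)\cong\G^s$ has connected fibers. The $H_i$ with $i\in U$ are pulled back from an arrangement $\A_U$ in $X_U$, and the components of their intersections correspond to the layers of $\A_U$. The projection induces a map from the spectral sequence of $\A_U$ to that of $\A$. By the construction of $\theta_\alpha$, this map sends $e_\alpha$ to $e_\alpha$ whenever $\at(\alpha)\subseteq U$.
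\end{remark}

\subsection{The noncompact case}\label{sec:noncpt}

Here $b\geq1$. The value $b=1$ corresponds to the groups $\G'\times\C^\times$ with $\G'$ compact, up to isomorphism of real Lie groups. These are the exceptional groups of \cite{BR}.

\begin{theorem}[{\cite[Thm.~4.4.2]{BR}}]\label{thm:noncpt}
If $b\geq1$, then $\gr_FH^*(\M)\cong B(\A)$ as graded algebras. If $b\geq2$, then $H^*(\M)\cong B(\A)$ as graded algebras.
\end{theorem}

\begin{proof}
Take $\A_U$ and $s$ as in Remark~\ref{rmk:sub}. A layer of rank $j$ in $\A_U$ is homotopy equivalent to a torus of dimension $(d-b)(s-j)$. It therefore contributes to the second page only in total degrees at most
\begin{equation}\label{eq:degree}
(d-b)(s-j)+j(d-1)=s(d-1)-(b-1)(s-j).
\end{equation}
For $U=\at(\alpha)$, this shows that $e_\alpha$ lies in the top total degree, so every differential vanishes on it. By naturality, the same holds for $\A$. The algebra $B(\A)$ is generated by the $e_\alpha$ and $H^*(X)$, so $E_2=E_\infty$. This is the first claim.

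Now let $b\geq2$. By \eqref{eq:degree}, only layers of rank $s$, which are points, contribute in degrees $q\geq s(d-1)$. Hence the edge homomorphism
\begin{equation}\label{eq:edge}
H^q(\M(\A_U))\longrightarrow E_2^{0,q}(\A_U)\quad\text{is an isomorphism for }q\geq s(d-1).
\end{equation}
In particular, $e_\alpha$ has a unique lift $w_\alpha\in H^*(\M(\A_{\at(\alpha)}))$. Write $w_\alpha$ also for its pullbacks to $\M$ and to $\M(\A_U)$, for $U\supseteq\at(\alpha)$.

Take any one of the relations (i)--(iv), and let $U$ be the set of atoms occurring in it. It is also a relation of $B(\A_U)$, and its degree is at least $s(d-1)$. Indeed, the degree is at least $|U|(d-1)$ for (i), (ii), and (iv), while for (iii) it is $(|U|-1)(d-1)$ and $s=|U|-1$. The edge homomorphism is a ring map, sends $w_\alpha$ to $e_\alpha$, and kills classes of positive degree from $X_U$. So by \eqref{eq:edge} the $w_\alpha$ satisfy this relation in $H^*(\M(\A_U))$, and hence in $H^*(\M)$.

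Thus $e_\alpha\mapsto w_\alpha$ defines a map of $H^*(X)$-algebras $B(\A)\to H^*(\M)$. It sends $B^{p,q}$ into $F^p$ and induces the isomorphism $B(\A)\cong E_\infty$, so it is bijective.
\end{proof}

\subsection{The compact case}\label{sec:cpt}

Here $b=0$. Since $E_2^{p,q}=0$ unless $d-1$ divides $q$, the differential $\delta_m$ vanishes unless $m=k(d-1)+1$ for some $k\geq1$. In particular $E_d=E_2$. Put $\delta=\delta_d$, a derivation of $B(\A)$ of bidegree $(d,1-d)$ that vanishes on $H^*(X)$.

Let $z_1,\dots,z_d$ be a basis of $H^1(\G)$. In the spectral sequence of $\G\setminus g_i\hookrightarrow\G$, the differential maps $E_2^{0,d-1}=\Z\theta$ isomorphically onto $H^d(\G)$, because $H^d(\G\setminus g_i)=0$. Choose the sign of $\theta$ so that its image is $z_1\cdots z_d$. By naturality, $\delta(e_i)=\chi_i^*(z_1\cdots z_d)$.

\begin{lemma}[The differential]\label{lem:delta}
For $(x,T)\in\I$, put $c(T,k)=|\bigvee T|/|\bigvee(T\setminus k)|$. In $B(\A)\otimes\Q$,
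\begin{equation}\label{eq:delta}
\delta(e_{(x,T)})=\sum_{k\in T}\frac{\sgn(k,T\setminus k)}{c(T,k)}\,\chi_k^*(z_1\cdots z_d)\,e_{(x,T)\setminus k}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $T\neq\varnothing$ and, by Remark~\ref{rmk:sub}, that $\A=\A_T$. Then the elements $x\in\bigvee T$ are points. Write
\[
\delta(e_{(x,T)})=\sum_{k\in T}\ \sum_{y\in\bigvee(T\setminus k)}h_{x,y}\,e_{(y,T\setminus k)},\qquad h_{x,y}\in H^d(y).
\]
Restricting the spectral sequence to the open set $X\setminus\{x\}$ kills $e_{(x,T)}$. It is injective on the summand of any layer $y$ not containing $x$, so $h_{x,y}=0$ for such $y$.

For $x,x'\in\bigvee T$, translation by $x'-x$ preserves each $\chi_i$, hence each $\theta_i$, and carries $x$ to $x'$. If both points lie on $y$, it acts trivially on $H^*(y)$, and therefore $h_{x,y}=h_{x',y}$. Every $y\in\bigvee(T\setminus k)$ contains a point of $\bigvee T$, since $\chi_k$ maps $y$ onto $\G$. The same translations then show that each such $y$ contains equally many of these points, namely $c(T,k)$.

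Finally, apply the Leibniz rule to $\sum_xe_{(x,T)}=\prod_{k\in T}e_k$ and compare coefficients of $e_{(y,T\setminus k)}$. For $x\in y$, this gives $c(T,k)\,h_{x,y}=\sgn(k,T\setminus k)\,\chi_k^*(z_1\cdots z_d)|_y$.
\end{proof}

Give $E_2^{p,j(d-1)}$ the \textbf{weight} $p+jd$, and fix a prime $\ell\neq3$. We need Artin's comparison theorem \cite[Exp.~XVI, Thm.~4.1]{SGA4}: for a morphism of complex algebraic varieties, the \'etale and classical higher direct images of a constructible torsion sheaf agree.

\begin{lemma}[A scaling automorphism]\label{lem:scale}
With coefficients in $\Q_\ell$, the spectral sequence and its filtered abutment $H^*(\M;\Q_\ell)$ have a multiplicative automorphism $\sigma$ that acts by $t^w$ on the terms of weight $w$, where $t\in\Q^\times$ is not a root of unity.
\end{lemma}

\begin{proof}
The statement depends only on the real Lie group underlying $\G$. We may therefore take $\G=Y(\C)^{d/2}$, where $Y$ is the elliptic curve $\mathsf y^2=\mathsf x^3-\mathsf x$. This curve has good reduction at $3$, with four points over $\mathbb F_3$. So a Frobenius element $\varphi\in\Gal(\overline\Q/\Q)$ at $3$ has trace $0$ and determinant $3$ on the $\ell$-adic Tate module \cite[Chs.~V, VII]{Sil}, and $\varphi^2$ acts there as $-3$.

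The points $g_i$ and all the layers are defined over a finitely generated subfield $K\subset\C$. Some positive even power of $\varphi$ fixes the number field $K\cap\overline\Q$. Since $\Gal(K\overline\Q/K)\cong\Gal(\overline\Q/K\cap\overline\Q)$, this power extends to an automorphism $\sigma$ of $\C$ fixing $K$.

By transport of structure, $\sigma$ acts multiplicatively on the \'etale Leray spectral sequence of $f$ with coefficients in $\Z/\ell^N$. By Artin's theorem this is the classical spectral sequence, with second page $B(\A)/\ell^N$. Its terms are finite, so we may take the inverse limit over $N$ and invert $\ell$. The resulting action commutes with each $\chi_i^*$ and preserves each layer.

On $H^1(\G;\Q_\ell)$, the action is a scalar $t$, a power of $-3$ with nonzero exponent. So $\sigma$ acts by $t^p$ on $H^p(X;\Q_\ell)$. In the spectral sequence of $\G\setminus g_i\hookrightarrow\G$, the differential identifies $\Q_\ell\theta$ with $H^d(\G;\Q_\ell)$, so $\sigma e_i=t^de_i$. Thus $\sigma$ multiplies $\prod_{i\in T}e_i$ by $t^{d|T|}$, and does the same to its part $e_{(x,T)}$ supported on $x$. These classes and $H^*(X;\Q_\ell)$ generate the second page.
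\end{proof}

\begin{theorem}[The rational model; {\cite[Thm.~4.5.1]{BR}}]\label{thm:cpt}
Let $\G$ be compact. There is an isomorphism of graded algebras
\[
H^*(\M(\A);\Q)\cong H^*(B(\A)\otimes\Q,\delta),
\]
where $\delta$ vanishes on $H^*(X;\Q)$ and is given on the generators $e_{(x,T)}$ by \eqref{eq:delta}.
\end{theorem}

\begin{proof}
The differential $\delta_{k(d-1)+1}$ changes the weight by $1-k$ and commutes with $\sigma$. It therefore vanishes for $k>1$, over $\Q_\ell$ and hence over $\Q$. Writing $H=H^*(\M;\Q)$, we obtain $\gr_FH\cong H^*(B(\A)\otimes\Q,\delta)$ from Theorem~\ref{thm:Leray} and Lemma~\ref{lem:delta}. It remains to show that $H\cong\gr_FH$ as algebras.

In total degree $m$, the term in row $j(d-1)$ has weight $m+j$, so distinct nonzero terms have distinct weights. Hence $\sigma$ is diagonalizable on $H^m\otimes\Q_\ell$ and its eigenspaces split $F$. Let $D$ act by $w$ on the eigenspace of $t^w$. Since $\sigma$ is multiplicative, the degree-preserving map $D$ satisfies
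\[
D(uu')=D(u)u'+uD(u'),\qquad (D-w)F^pH^m\subseteq F^{p+1}H^m,
\]
the second condition holding whenever $\gr_F^pH^m$ is nonzero and has weight $w$.

These conditions are a system of inhomogeneous linear equations in $D$ with rational coefficients. They have a solution over $\Q_\ell$, so they have a solution over $\Q$. By the second condition, this rational solution is diagonalizable and its eigenspaces split $F$. By the first, eigenvalues add under multiplication. Sending each eigenvector to its class in $\gr_FH$ is therefore an isomorphism of graded algebras.
\end{proof}

\end{document}
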